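# A short proof of Exel's representation theorem for interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that every interaction $(V,H)$ over a unital C\*-algebra is implemented, nondegenerately, by a partial isometry $S$ in a larger C\*-algebra. We give a one-page proof from the definition and the GNS construction. On a suitable pair of GNS spaces, $S$ is the map $V$ itself and $S^*$ is $H$. No unit is needed. The Hilbert bimodule whose construction is the hard part of the original proof is recovered as a corollary.

## 1. The theorem and earlier work

An *interaction* over a C\*-algebra $A$ [2, Definition 3.1] is a pair of bounded positive linear maps $V,H\colon A\to A$ such that

$$VHV=V,\qquad HVH=H, \tag{I1}$$

$$\begin{aligned}V(xy)&=V(x)V(y)&&\text{if $x$ or $y$ lies in $H(A)$,}\\ H(xy)&=H(x)H(y)&&\text{if $x$ or $y$ lies in $V(A)$.}\end{aligned}\tag{I2}$$

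**Theorem.** *Let $(V,H)$ be an interaction over a C\*-algebra $A$. There are a C\*-algebra $B$ containing $A$ and a partial isometry $S\in B$ with the following properties.*

**(C)** *Covariance. For all $a\in A$,*
$$SaS^*=V(a)SS^*,\qquad S^*aS=H(a)S^*S.$$

**(N)** *Nondegeneracy. If $x\in C^*(V(A))$ and $xS=0$, then $x=0$. If $y\in C^*(H(A))$ and $Sy=0$, then $y=0$.*

Conditions (C) and (N) are Axioms 2.1 and 2.3 of [2]. For unital $A$, the theorem is exactly Exel's main result [2, Theorem 6.3].

**The known proof.** To my knowledge, Exel's is the only published proof for arbitrary interactions. He first factors $V$ and $H$ through conditional expectations and deduces that they are completely positive. He then makes a completion of the algebraic tensor product $A\odot A$ into a Hilbert bimodule over the two associated C\*-basic constructions. Finally he passes to multiplier algebras and finds $S$ in a linking algebra.

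The main difficulty is to bound the module actions [2, Lemma 5.9], which is done with matrices of size $N^3$ for sums of $N$ terms. In his introduction, Exel asks for a shorter proof that this bimodule structure exists.

**Related constructions.** Other approaches apply under additional hypotheses.

- Bakhtin and Lebedev [1, Theorem 3.1] treat an endomorphism $\delta$ with a complete transfer operator $\delta_*$. They let $\delta$ and $\delta_*$ act as mutually adjoint operators between GNS spaces, and sum over all positive functionals. The proof below adapts this idea.
- Exel [3] constructs covariant representations of interaction groups. Given an invariant faithful state, he also lets the maps themselves act on its GNS space. A general interaction need not belong to an interaction group (see [4, §2.1]).
- Kwaśniewski [4] treats interactions with hereditary ranges, using crossed products by Hilbert bimodules over $A$.

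**What is new.** The adjointness in [1] comes from the transfer identity $\delta_*(a\delta(d))=\delta_*(a)d$. Its analogue $H(aV(d))=H(a)d$ fails for general interactions, but *it becomes true after applying $V$*. Consequently, for every state $\varphi$, the maps $V$ and $H$ are mutually adjoint between the GNS spaces of $\varphi\circ V$ and $\varphi\circ VH$. Then (I1) says that $V$ is a partial isometry, and (I2) is covariance.

The resulting proof uses no result of [1]–[4]. It needs no complete positivity, matrix amplification, tensor products or Hilbert modules, and it removes the assumption that $A$ is unital. Section 2 is the entire proof. Section 3 is a supplement that answers Exel's request about the bimodule.

## 2. Proof of the theorem

We use three textbook facts: the GNS construction for a positive functional, that positive maps preserve adjoints, and that a positive element on which all states vanish is zero. Inner products are linear in the second variable.

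**Step 1: the partial isometry.** Fix a state $\varphi$ of $A$. Give the vector space $A\oplus A$ the positive semidefinite form

$$\langle (a,b),(c,d)\rangle=\varphi\big(VH(a^*c)\big)+\varphi\big(V(b^*d)\big).$$

Let $K_\varphi$ be the Hilbert space obtained by dividing out the null vectors and completing. The formula $\pi_\varphi(x)(a,b)=(xa,xb)$ defines a \*-representation of $A$ on $K_\varphi$, namely the direct sum of the GNS representations of $\varphi\circ VH$ and $\varphi\circ V$.

Define linear maps on $A\oplus A$ by

$$s(a,b)=(V(b),0),\qquad t(a,b)=(0,H(a)).$$

By (I1) and (I2),

$$VH\big(a^*V(d)\big)=V\big(H(a^*)\,HV(d)\big)=VH(a^*)\,V(d)=V\big(H(a)^*d\big).$$

Applying $\varphi$ gives $\langle \xi,s\eta\rangle=\langle t\xi,\eta\rangle$ for all $\xi=(a,b)$ and $\eta=(c,d)$.

By (I1), $sts=s$ and $tst=t$. So $p=ts$ is idempotent and symmetric for the form, and hence

$$\|s\xi\|^2=\langle p\xi,\xi\rangle=\|\xi\|^2-\|\xi-p\xi\|^2\le\|\xi\|^2 .$$

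The same argument with $st$ gives $\|t\xi\|\le\|\xi\|$. Thus $s$ and $t$ preserve null vectors and induce mutually adjoint bounded operators $S_\varphi$ and $S_\varphi^*$ on $K_\varphi$. Since $sts=s$, the operator $S_\varphi$ is a partial isometry.

**Step 2: covariance.** For $x,a,b\in A$, (I2) gives

$$\begin{aligned}
s\,\pi_\varphi(x)\,t\,(a,b)&=\big(V(xH(a)),\,0\big)=\big(V(x)\,VH(a),\,0\big)=\pi_\varphi(V(x))\,st\,(a,b),\\
t\,\pi_\varphi(x)\,s\,(a,b)&=\big(0,\,H(xV(b))\big)=\big(0,\,H(x)\,HV(b)\big)=\pi_\varphi(H(x))\,ts\,(a,b).
\end{aligned}$$

By density, $(\pi_\varphi,S_\varphi)$ satisfies the covariance relations on $K_\varphi$.

Now take direct sums over all states $\varphi$. Writing $\mathcal L(K)$ for the bounded operators on $K$, put

$$K=\bigoplus_\varphi K_\varphi,\qquad B=\mathcal L(K)\oplus A,\qquad S=\Big(\bigoplus_\varphi S_\varphi,\ 0\Big).$$

Embed $A$ in $B$ by $a\mapsto\big(\bigoplus_\varphi\pi_\varphi(a),\,a\big)$. As in [2], the second summand serves only to make this map injective. Then $S$ is a partial isometry and (C) holds.

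**Step 3: nondegeneracy.** By (I1), $V(A)$ is the set of fixed points of $VH$, so it is a closed self-adjoint subspace. It is closed under products, since $V(a)V(b)=V\big(a\,HV(b)\big)$. Thus $C^*(V(A))=V(A)$, and symmetrically $C^*(H(A))=H(A)$.

Let $x\in V(A)$ satisfy $xS=0$. For every state $\varphi$, the vector

$$\pi_\varphi(x)\,s\,\big(0,H(x^*)\big)=(xx^*,0)$$

is then null. Since $VH$ fixes $(xx^*)^2\in V(A)$, this says that $\varphi\big((xx^*)^2\big)=0$. Hence $x=0$.

Let $y\in H(A)$ satisfy $Sy=0$. By (C),

$$V(y)S=V(y)SS^*S=SyS^*S=0.$$

The previous paragraph gives $V(y)=0$, so $y=HV(y)=0$. $\qquad\blacksquare$

If $A$ is unital, each $\pi_\varphi$ is unital, so $A$ and $B$ have the same unit.

## 3. Exel's bimodule as a corollary

Exel observes [2, §4] that, once $S$ exists, $\overline{\operatorname{span}}\,ASA$ is a Hilbert bimodule over two subalgebras of $B$. We show that for the $S$ constructed above these subalgebras are precisely the reduced basic constructions. This recovers the bimodule of [2, §5].

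We recall the definitions (see [6, §2.1] and [2, §5]). The map $E_V=VH$ is a conditional expectation onto $V(A)$: it is positive and idempotent, and (I1) and (I2) make it a $V(A)$-bimodule map. Let $M_V$ be the right Hilbert $V(A)$-module obtained by separating and completing $A$ for the inner product $\langle a,b\rangle_V=E_V(a^*b)$. The algebra $A$ acts on $M_V$ by left multiplication, and $E_V$ induces a projection $e_V$ on $M_V$. The *reduced C\*-basic construction* is the C\*-algebra of adjointable operators

$$\mathcal K_V=\overline{\operatorname{span}}\,\{ae_Vb: a,b\in A\}.$$

Define $M_H$, $\langle\cdot,\cdot\rangle_H$, $e_H$ and $\mathcal K_H$ in the same way from $E_H=HV$.

**Corollary.** *Let $B$ and $S$ be as in Section 2. There are injective \*-homomorphisms $\mathcal K_V\to B$ and $\mathcal K_H\to B$ given by*

$$ae_Vb\mapsto aSS^*b,\qquad ae_Hb\mapsto aS^*Sb.$$

*With these identifications, $X=\overline{\operatorname{span}}\,ASA$ is a Hilbert $\mathcal K_V$–$\mathcal K_H$-bimodule under the multiplication of $B$, with inner products $\langle\xi,\eta\rangle_\ell=\xi\eta^*$ and $\langle\xi,\eta\rangle_r=\xi^*\eta$. Explicitly,*

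$$\begin{aligned}
\langle aSb,cSd\rangle_\ell&=aV(bd^*)\,e_V\,c^*, &\qquad (ae_Vb)(cSd)&=aS\,H(bc)d,\\
\langle aSb,cSd\rangle_r&=b^*H(a^*c)\,e_H\,d, &\qquad (aSb)(ce_Hd)&=aV(bc)\,Sd.
\end{aligned}\tag{$*$}$$

*Proof.* Every adjointable operator $k$ on a Hilbert C\*-module satisfies $\langle km,km\rangle\le\|k\|^2\langle m,m\rangle$ [5, Proposition 1.2]. So $\mathcal K_V$ has a natural \*-representation on the Hilbert space obtained from $M_V$ with the form $\varphi(\langle\cdot,\cdot\rangle_V)$. This Hilbert space is the first summand of $K_\varphi$. Let $\mathcal K_V$ act as zero on the second summand, and sum over $\varphi$. We obtain a \*-homomorphism $\mathcal K_V\to\mathcal L(K)\oplus0\subseteq B$.

If $k$ lies in its kernel, then $\varphi(\langle km,km\rangle_V)=0$ for all states $\varphi$ and all $m\in M_V$, so $k=0$. The image of $ae_Vb$ is $aSS^*b$, because both act on each $K_\varphi$ by $(c,d)\mapsto(a\,VH(bc),0)$.

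For $\mathcal K_H$, use the form $\varphi(V(\langle\cdot,\cdot\rangle_H))$ on $M_H$. Since $VHV=V$, the resulting Hilbert space is the second summand of $K_\varphi$. An element $k$ of the kernel now satisfies $V(\langle km,km\rangle_H)=0$ for all $m\in M_H$. Applying $H$ gives $\langle km,km\rangle_H=0$, so $k=0$. Both $ae_Hb$ and $aS^*Sb$ act by $(c,d)\mapsto(0,a\,HV(bd))$.

The formulas $(*)$ follow at once from (C), its adjoint form $S^*aS=S^*S\,H(a)$, and $SS^*S=S$. By linearity and continuity they give

$$XX^*\subseteq\mathcal K_V,\qquad X^*X\subseteq\mathcal K_H,\qquad \mathcal K_VX\subseteq X,\qquad X\mathcal K_H\subseteq X.$$

All the Hilbert bimodule axioms are therefore inherited from the C\*-algebra $B$. $\qquad\blacksquare$

With $a\otimes b$ in place of $aSb$, the formulas $(*)$ are Exel's definitions of the inner products and module actions. Hence $a\otimes b\mapsto aSb$ extends to an isometric isomorphism of his completion of $A\odot A$ onto $X$. Three of the main steps in his construction now reduce to basic properties of C\*-algebras:

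| In [2] | In $B$ |
|---|---|
| Positivity of the inner products (Proposition 5.2) | $\xi^*\xi\ge0$ and $\xi\xi^*\ge0$ |
| Equality of the left and right norms (Proposition 5.4) | $\Vert\xi\xi^*\Vert=\Vert\xi^*\xi\Vert$ |
| The main estimate (Lemma 5.9) | $\Vert\xi^*\eta k\Vert\le\Vert\xi\Vert\,\Vert\eta\Vert\,\Vert k\Vert$ |
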